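# Free cocompletion and Gabriel–Ulmer duality for double categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Paré's span-valued lax presheaves on a double category form its free cocompletion. We then prove a Gabriel–Ulmer duality, which characterizes intrinsically the virtual double categories of models of limit double theories and recovers each theory from its models. Finally, we determine when modules between presheaves compose pointwise, and show that product-preserving modules are then closed under composition.

## 1. Introduction

Patterson [Pat], following Paré, defines coproducts in a double category using families of loose arrows indexed by spans. He constructs the free coproduct completion, and the virtual double category (VDC) $\mathrm{Mod}(T)$ of models of a double theory $T$ with finite products. He asks whether this approach extends to general limits and colimits.

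For ordinary categories, colimits and functorial semantics rest on two theorems: presheaves form the free cocompletion, and limit theories are dual to locally presentable categories [GU]. We prove both for double categories.

### Previous results

- Grandis and Paré [GP] constructed double limits from products, equalizers and tabulators. Arkor and Clarke have announced in talks a more general theory of limits indexed by loose distributors.
- Paré [P1] introduced the VDC $P(D)=\mathrm{Lax}(D^{op},\mathrm{Span})$, and proved a Yoneda lemma and a density theorem. Arkor [Ar] identified $P(D)$ with the monads and modules in an exponential, which describes the maps *into* it.
- Garner and Shulman [GS] characterized enriched profunctors as a free completion under collages, among locally cocomplete bicategories and equipments.
- Carlson and Patterson [CP] proved that the *ordinary category* of models of a double theory in the sense of [LP] is locally presentable. A levelwise notion of locally presentable double category appears in [AV].
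- Paré [P2] gave a factorization property of cells that suffices for modules to compose. Thompson and Carlson [TC] extended it to exponentiable VDCs and gave conditions for weak composites to exist.

To my knowledge, the following were not known: a cocompletion theorem for $P(D)$, a duality or recognition theorem for double theories, and a general composition theorem for product-preserving modules.

### New results

Modules need not compose associatively, so we work with *oplax double categories*: VDCs with units and weak composites. Such a structure is *cocomplete* if it has Patterson's coproducts, coequalizers and cotabulators. It is *locally presentable* if, in addition, its categories of objects and of loose arrows are locally presentable and its composition functors are accessible. Full definitions are in §§2, 3 and 5.

**Theorem A (free cocompletion).** Let $D$ be a small oplax double category, for example a double category.

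1. $P(D)$ is cocomplete. For every cocomplete $E$, restriction along the Yoneda embedding is an equivalence from cocontinuous colax functors $P(D)\to E$ to colax functors $D\to E$.
2. Let $T$ be a small double category with lax finite products. Then $\mathrm{Mod}(T)$ is cocomplete, and cocontinuous colax functors $\mathrm{Mod}(T)\to E$ are equivalent to colax functors $T^{op}\to E$ that preserve finite coproducts.
3. An oplax double category whose source–target functor is an isofibration is cocomplete if and only if it has all colimits weighted by presheaves and modules.

For $\lambda$ a regular cardinal and $D$ small and $\lambda$-cocomplete, let $\mathrm{Cts}_\lambda(D)\subseteq P(D)$ consist of the presheaves and modules that send $\lambda$-small colimits to limits. These are the models of the limit theory $D^{op}$.

**Theorem B (Gabriel–Ulmer duality).** For a VDC $A$, the following are equivalent.

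- (a) $A$ is a locally presentable oplax double category.
- (b) $A\simeq\mathrm{Cts}_\lambda(D)$ for some $\lambda$ and some small $\lambda$-cocomplete $D$.
- (c) For some small strict double category $T$, $A$ is equivalent to a full sub-VDC of $\mathrm{Lax}(T,\mathrm{Span})$ closed under limits, sufficiently filtered colimits, units and terminal modules.

For fixed $\lambda$, the assignment $D\mapsto\mathrm{Cts}_\lambda(D)$ is a contravariant biequivalence between small $\lambda$-cocomplete and locally $\lambda$-presentable oplax double categories. Its inverse takes the $\lambda$-presentable part. Moreover, $\mathrm{Cts}_\lambda(D)$ is a double category if and only if $D$ is.

Say that a double category *splits* if every cell $r\to a\odot b$ factors as a globular cell followed by some $\alpha\odot\beta$, uniquely up to the two moves given in §6.

**Theorem C (composition).** Let $D$ be a small double category.

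1. Modules in $P(D)$ compose by the pointwise formula of §6 if and only if $D$ splits. In that case $P(D)$ is an equipment.
2. If $T$ has lax finite products and $T^{op}$ splits, then $\mathrm{Mod}(T)$ is closed under composition and is an equipment. The same holds for cartesian models and modules in the sense of [LP].
3. Equipments split, and so do 2-categories regarded as double categories with only identity loose arrows.

In §7 we show that limit double theories cover generalized multicategories. We also show that the *strong* products required of theories in [Pat] make its theories of multicategories degenerate. This is why we allow lax products throughout.

Morphisms of models are always strict tight transformations.

## 2. Conventions

We use VDCs as in [CS]. For a VDC $E$, write $E_0$ for the category of objects and tight arrows, and $E_1$ for the category of loose arrows and unary cells. Let $\partial=(s,t):E_1\to E_0\times E_0$, and let $E_n$ be the category of paths $\vec m=(m_1,\dots,m_n)$. A cell is *globular* if its tight sides are identities.

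A globular cell $\iota:\vec m\to\otimes\vec m$ is a *weak composite* if every cell $\beta:\vec m\to q$, with arbitrary sides, equals $\bar\beta\iota$ for a unique unary cell $\bar\beta$. It is a *composite* if the same holds for cells whose source contains $\vec m$ as a subpath. A *unit* $\mathrm{id}_x$ is a composite of the empty path at $x$.

An **oplax double category** is a locally small VDC with units and all weak composites. It has functors $\otimes_n:E_n\to E_1$, with $\otimes_1=1$ and $\otimes_0=\mathrm{id}$. Cutting a path into possibly empty blocks gives a natural comparison
$$c=\overline{\iota\circ(\iota,\dots,\iota)}:\ \otimes(\vec m_1\cdots\vec m_k)\to\otimes(\otimes\vec m_1,\dots,\otimes\vec m_k).$$
Nullary weak composites are units exactly when the comparisons that only insert loose identities are invertible. All comparisons are invertible exactly when $E$ is a (pseudo) double category.

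A *lax functor* is a functor of VDCs. It is *normal* if it preserves units. A *colax functor* $F$ consists of functors $F_0,F_1$ commuting with $\partial$ and natural globular cells $h:F\otimes\vec m\to\otimes F\vec m$ for $n\ge0$. We require $h=1$ for $n=1$, and
$$c\circ h=\otimes(h,\dots,h)\circ h\circ Fc.\tag{1}$$
A transformation of colax functors is a pair of natural transformations compatible with $\partial$ and $h$. For double categories these are the usual notions.

Let $\mathrm{Bim}(A)$ be the VDC of monads and bimodules in a VDC $A$. It has units. If $E$ has units, then lax functors $E\to A$ and their transformations correspond to normal lax functors $E\to\mathrm{Bim}(A)$ and theirs [CS, §5]. By the unit laws, $E\to\mathrm{Bim}(E)$ is fully faithful. Its essential image consists of the monads with invertible unit and all modules between them.

**Definition 2.1.** An oplax double category $E$ is **$\lambda$-cocomplete** if the following hold.

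- **(C1)** The functor $\partial$ is an isofibration, and $E_0,E_1$ have $\lambda$-small colimits, preserved by $\partial$.
- **(C2)** For all objects $x,z$ there is $\bot_{x,z}:x\nrightarrow z$ such that $\partial$ induces $E_1(\bot_{x,z},p)\cong E_0(x,sp)\times E_0(z,tp)$.
- **(C3)** Every loose arrow $m$ has a *cotabulator*: a cell $\kappa:m\to\mathrm{id}_{\Gamma m}$ inducing $E_0(\Gamma m,e)\cong E_1(m,\mathrm{id}_e)$.

A colax functor $F$ is **$\lambda$-cocontinuous** if it preserves these three kinds of colimit. For (C3) this means that $h\circ F\kappa$ is a cotabulator. Omitting $\lambda$ means that all small colimits are allowed.

When $\partial$ is an isofibration, (C1) and (C2) amount to Patterson's $\lambda$-small colax coproducts together with coequalizers preserved by $\partial$. Indeed, his coproduct of a family $m_k:x_{i(k)}\nrightarrow z_{l(k)}$ indexed by $I\leftarrow K\to L$ is the pushout in $E_1$ of
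$$\bot_{\sum x_i,\sum z_l}\longleftarrow\sum_k\bot_{x_{i(k)},z_{l(k)}}\longrightarrow\sum_k m_k .$$
Conversely, identity spans index the coproducts in $E_1$, called *parallel* coproducts, and $1\leftarrow\emptyset\to1$ indexes $\bot$.

## 3. Presheaves and nerves

For an oplax double category $D$, define a VDC $S(D)$ as follows.

- Objects and tight arrows are presheaves on $D_0$ and their maps.
- A loose arrow $M:X\nrightarrow Y$ is a presheaf on $D_1$ with natural maps $M(m)\to X(sm)\times Y(tm)$. These give the *ends* of an element.
- A cell $\Phi:(M_1,\dots,M_n)\to K$ consists of two sides and functions
$$M_1(m_1)\times_{X_1(x_1)}\cdots\times_{X_{n-1}(x_{n-1})}M_n(m_n)\to K(\otimes\vec m),$$
natural in $\vec m\in D_n$ and lying over the sides. For $n=0$ these are functions $X(x)\to K(\mathrm{id}_x)$.

Write $\mu\cdot\alpha$ for the restriction of an element $\mu$ along $\alpha$. Cells compose by the formula $\Phi(\Phi_1(\vec\mu_1),\dots,\Phi_k(\vec\mu_k))\cdot c$. This is associative because any composite of comparisons is determined by its composite with $\iota$.

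Put $P(D)=\mathrm{Bim}(S(D))$, and call its objects and loose arrows *presheaves* and *modules*. A presheaf $X$ has sets $X(x)$ and $X(m)$, a multiplication, and units $1_u\in X(\mathrm{id}_x)$ for $u\in X(x)$. When $D$ is a double category, $P(D)$ is Paré's $\mathrm{Lax}(D^{op},\mathrm{Span})$ [Ar]. When $D$ is large, $S(D)$ and $P(D)$ are formed in a larger universe.

A colax functor $F:D\to E$ has a **nerve** $N_F:E\to S(D)$, given by
$$N_Fe(x)=E_0(Fx,e),\qquad N_Fp(m)=E_1(Fm,p),\qquad N_F\beta(\vec\varphi)=\bar\beta\circ\otimes\vec\varphi\circ h.$$
It is a lax functor by (1). We also regard it as a normal lax functor $E\to P(D)$.

Precomposition with $F$ gives $F^*:P(E)\to P(D)$, acting on cells by $(F^*\Phi)(\vec\mu)=\Phi(\vec\mu)\cdot h$. By construction,
$$N_{HF}=F^*N_H.\tag{2}$$

**Lemma 3.1.** Let $K:E\to S(D)$ be a lax functor. Suppose that $K(-)(x):E_0\to\mathrm{Set}$ and $K(-)(m):E_1\to\mathrm{Set}$ have universal elements $k_x\in K(Fx)(x)$ and $k_m\in K(Fm)(m)$, and that $k_m$ has ends $k_{sm},k_{tm}$. Then $F$ extends to a colax functor with $K\cong N_F$. Furthermore, transformations $N_{F'}\to N_F$ correspond bijectively to transformations $F\to F'$.

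*Proof.* The ordinary Yoneda lemma gives functors $F_0,F_1$ commuting with $\partial$. Let $h$ correspond to the element $K\iota(k_{m_1},\dots,k_{m_n})$, or to $K\iota(k_x)$ if $n=0$. It is natural and globular.

Since $\beta\circ\vec\varphi=\bar\beta\circ\otimes\vec\varphi\circ\iota$, functoriality of $K$ shows that $K\beta$ is given by the formula for $N_F\beta$. Functoriality of $K$ at $\iota\circ(\iota,\dots,\iota)$, evaluated at the universal elements, is (1).

Again by Yoneda, the components of a transformation $N_{F'}\to N_F$ come from natural transformations $F_i\to F_i'$ compatible with $\partial$. Naturality at the cells $\iota$ is compatibility with $h$, and it implies naturality at all cells. ∎

Let $y=y_D:D\to P(D)$ be the nerve of the identity. For double categories the next lemma is due to Paré [P1].

**Lemma 3.2.** Tight arrows $yx\to X$ in $P(D)$ correspond to elements of $X(x)$. Cells $(ym_1,\dots,ym_n)\to M$ correspond to elements of $M(\otimes\vec m)$. Hence $y$ is fully faithful and preserves weak composites.

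*Proof.* In $S(D)$ both statements are the ordinary Yoneda lemma, for $D_0$ and for $D_n$. Since $D$ has units, it follows that precomposing with $y\iota$ is a bijection from cells out of $(y\vec m,y\,\mathrm{id}_x,y\vec n)$ to cells out of $(y\vec m,y\vec n)$.

So a map of underlying presheaves $yx\to X$ has a unique unit-preserving extension to $y\,\mathrm{id}_x$. Multiplicativity of this extension is an equation between cells whose sources contain $y\,\mathrm{id}_x$. So is equivariance of any cell of $S(D)$ from a path of representables to a module. After precomposing with $y\iota$, all these equations hold by the unit laws. ∎

Write $\hat\mu$ for the morphism corresponding to an element $\mu$.

### Preservation of colimits

We say that presheaves $X,Y$ and a module $M:X\nrightarrow Y$ *respect*:

- a colimit in $D_0$ or $D_1$, if they send it to a limit of sets;
- $\bot_{x,z}$, if $M(\bot_{x,z})\to X(x)\times Y(z)$ is bijective;
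- $\Gamma m$, if the map $X(\Gamma m)\to X(m)$, $u\mapsto1_u\cdot\kappa$, is bijective;
- a span-indexed coproduct $\sum m_k$, if for all ends $u,v$ the map $M(\sum m_k)_{u,v}\to\prod_kM(m_k)_{u_{i(k)},v_{l(k)}}$ is bijective.

Conditions on modules apply to a presheaf through its unit module. The full sub-VDC $\mathrm{Cts}_\lambda(D)$ consists of the presheaves and modules respecting all colimits of Definition 2.1. Patterson's $\mathrm{Mod}(T)\subseteq P(T^{op})$ consists of those respecting finite coproducts. The universal properties give at once:

> (3) A colax functor $F$ preserves one of these colimits if and only if all values of $N_F$ respect it.

A **left adjoint** of a normal lax functor $G:E\to E'$ is a colax functor $L$ with $N_L\cong y_{E'}G$. Representables respect all colimits, so left adjoints preserve all colimits by (3).

Suppose $\partial_E$ is an isofibration. By Lemma 3.1, $L$ exists as soon as $G_0,G_1$ have left adjoints and the sides of each universal cell $M\to G_1L_1M$ are universal arrows.

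The values $LX$ and $LM$ of a left adjoint to $N_F$ are the **colimits of $F$ weighted by $X$ and $M$**. For terminal $X$ this is the one-dimensional universal property of the double colimit of [GP]. We say that $E$ *has all weighted colimits* if $N_F$ has a left adjoint for every colax functor $F$ into $E$ with small domain.

### Closed sub-VDCs

Let $D$ be small. The *terminal module* $\top_{X,Y}$ is given by $m\mapsto X(sm)\times Y(tm)$. Every frame with target $\top_{X,Y}$ contains exactly one cell.

Call a replete full sub-VDC $Q\subseteq P(D)$ **closed** if:

- each $Q_i$ ($i=0,1$) is closed in $P(D)_i$ under limits, and under $\lambda$-filtered colimits for some $\lambda$; and
- $Q_1$ contains $\mathrm{id}_X$ and $\top_{X,Y}$ whenever $X,Y\in Q_0$.

This is the condition in Theorem B(c).

The categories $P(D)_0$ and $P(D)_1$ are categories of models of finite-limit theories. They are therefore locally finitely presentable, with limits and filtered colimits computed on underlying sets. Respecting a colimit means that a certain map between limits of these sets is bijective. Hence $P(D)$, $\mathrm{Mod}(T)$ and $\mathrm{Cts}_\lambda(D)$ are closed. They all contain the representables.

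**Lemma 3.3.** A closed $Q$ is a locally presentable oplax double category with restrictions. Its inclusion $J:Q\to P(D)$ has a left adjoint.

*Proof.* By [AR, 2.48], each $Q_i$ is reflective in $P(D)_i$ and locally $\lambda$-presentable. Restrictions are pullbacks along maps $\top_{X',Y'}\to\top_{X,Y}$. In particular $\partial$ is an isofibration.

The functor $\partial$ has the fully faithful right adjoint $\top$, which gives (C1). Both $\partial$ and $\mathrm{id}$ preserve limits and $\lambda$-filtered colimits, so both have left adjoints [AR, 1.66]. The left adjoint of $\partial$ is fully faithful because the right adjoint is. This gives (C2) and (C3).

Fix a path $\vec M$. A cell $\vec M\to K$, including its sides, is a set-indexed family of elements subject to a set of equations. So the functor $K\mapsto\{\text{cells }\vec M\to K\}$ on $Q_1$ is continuous and accessible, and hence representable. Taking $K=\top_{X,Y}$ shows that the sides of the universal cell are invertible, so we may take them to be identities. Thus weak composites exist.

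For fixed $K$, the set of cells $\vec M\to K$ turns $\lambda$-filtered colimits in $\vec M$ into limits, because such colimits commute with pullbacks of sets. So $\otimes_n$ is accessible.

Finally, testing the reflection of a module against the modules $\top_{X,Y}$ of $Q$ shows that its sides are reflections. So $J$ has a left adjoint. ∎

## 4. The free cocompletion

Let $Q\subseteq P(D)$ be closed and contain the representables. Lemmas 3.1 and 3.2 make $y:D\to Q$ a colax functor, with invertible $h$, such that
$$y^*y_Q=N_y\cong J.\tag{4}$$

**Lemma 4.1.** Let $\mathcal C_0\subseteq Q_0$ and $\mathcal C_1\subseteq Q_1$ contain the representables and be closed under small colimits. Suppose $\Gamma M\in\mathcal C_0$ for all $M\in\mathcal C_1$, and $\bot_{X,Y}\in\mathcal C_1$ for all $X,Y\in\mathcal C_0$. Then $\mathcal C_i=Q_i$.

*Proof.* The objects $yx$ and $\Gamma ym$ represent the functors $X\mapsto X(x)$ and $X\mapsto X(m)$. So they form a strong generator $\mathcal G$ of $Q_0$ consisting of $\lambda$-presentable objects.

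Similarly, the modules $ym$, $\bot_{G,0}$ and $\bot_{0,G}$, for $G\in\mathcal G$ and $0$ initial, represent all the underlying sets of a module and of its two ends. They form such a generator of $Q_1$.

In a locally $\lambda$-presentable category, every object is an iterated colimit of objects from such a generator [AR, 1.11, 1.20]. ∎

**Theorem 4.2.** Let $E$ be cocomplete. Then $H\mapsto Hy$ is an equivalence from cocontinuous colax functors $Q\to E$ to the colax functors $F:D\to E$ whose nerve takes values in $Q$. Its inverse sends $F$ to the left adjoint of $N_F:E\to Q$.

*Proof.* **Step 1: extending $F$.** Let $N=N_F$ take values in $Q$. Let $\mathcal C_0$ consist of those $X$ for which $Q_0(X,N-)$ has a representing object $LX$. Let $\mathcal C_1$ consist of those $M$ for which $Q_1(M,N-)$ has a representing object $LM$ and the sides of $M\to NLM$ are universal arrows.

These classes contain the representables, with $Lyx=Fx$ and $Lym=Fm$. They are closed under colimits, since $E_0,E_1$ are cocomplete and $\partial$ preserves colimits in both $Q$ and $E$. For $X,Y\in\mathcal C_0$ and $M\in\mathcal C_1$,
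$$Q_1(\bot_{X,Y},Np)\cong E_0(LX,sp)\times E_0(LY,tp)\cong E_1(\bot_{LX,LY},p),$$
$$Q_0(\Gamma M,Ne)\cong Q_1(M,N\mathrm{id}_e)\cong E_1(LM,\mathrm{id}_e)\cong E_0(\Gamma LM,e).$$
By Lemma 4.1, $N$ has a left adjoint $L$, which is cocontinuous. By (2) and (4),
$$N_{Ly}=y^*N_L\cong y^*y_QN_F\cong N_F.$$
So $Ly\cong F$ by Lemma 3.1.

**Step 2: a cocontinuous $H$ is left adjoint to $N_{Hy}$.** Put $F=Hy$. Assume for now that $N_F$ takes values in $Q$. This is automatic when $Q=P(D)$.

A morphism $\varphi:HA\to b$ of $E_i$, where $i=0,1$, is an element of $N_Hb$. By Lemma 3.2 applied to $Q$, it gives a morphism $\hat\varphi:y_QA\to N_Hb$ in $P(Q)$. Using (2) and (4), define
$$\tau\varphi=y^*\hat\varphi:A\to N_Fb.$$
This is natural in $A$ and $b$, and it commutes with $\partial$.

For a cell $\beta$ of $E$, the cells $\widehat{N_H\beta(\vec\varphi)}\circ y_Q\iota$ and $N_H\beta\circ(\hat\varphi_1,\dots,\hat\varphi_n)$ correspond to the same element under Lemma 3.2. Applying $y^*$ gives
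$$\tau\big(N_H\beta(\vec\varphi)\big)\circ\iota=N_F\beta\circ(\tau\varphi_1,\dots,\tau\varphi_n).\tag{5}$$
Thus $\tau$ is a transformation $N_H\to y_QN_F$.

Let $\mathcal C_i$ consist of those $A$ for which $\tau:E_i(HA,b)\to Q_i(A,N_Fb)$ is bijective for all $b$. These classes contain the representables by Lemma 3.2. They are closed under colimits and under $\bot$, because $H$ preserves these and $\tau$ commutes with $\partial$.

For $f:H\Gamma M\to e$, the nullary case of (5) gives
$$\tau(\mathrm{id}_f\circ h\circ H\kappa)=\mathrm{id}_{\tau f}\circ\kappa .$$
Both $\kappa$ and $h\circ H\kappa$ are cotabulators, so $M\in\mathcal C_1$ implies $\Gamma M\in\mathcal C_0$. By Lemma 4.1, $\tau$ is invertible.

It remains to justify the assumption for general $Q$. Let $R$ be the left adjoint of $J$. By Step 1 for $P(D)$ and (4), $Ry\cong y$. The case $Q=P(D)$ therefore shows that the cocontinuous functor $HR$ is left adjoint to $N_F$. Since $HR$ inverts the reflection maps $A\to RA$, every $N_Fb$ is orthogonal to them. Hence $N_Fb$ lies in $Q$.

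**Step 3: full faithfulness.** Let $H,H'$ be cocontinuous, with restrictions $F,F'$. By Lemma 3.1, transformations $H\to H'$ are transformations $N_{H'}\to N_H$. By Step 2, (4) and full faithfulness of $y_Q$, the functor $y^*$ carries these bijectively to transformations $N_{F'}\to N_F$. By Lemma 3.1 again, these are the transformations $F\to F'$. ∎

**Proof of Theorem A.** Parts 1 and 2 follow from Lemma 3.3, Theorem 4.2 and (3). Step 1 shows that a cocomplete $E$ has all weighted colimits.

Conversely, suppose $E$ has them. The data for any colimit in Definition 2.1 lie in a small full sub-VDC $D$ closed under weak composites. Let $L:P(D)\to E$ be left adjoint to the nerve of its inclusion $F$. Then $Ly\cong F$, and $L$ preserves colimits and commutes with $\partial$. So we may form the colimit in $P(D)$ and apply $L$. ∎

**Corollary 4.3.** Let $T,T'$ be small double categories with lax finite products.

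1. The double category $\mathrm{Prof}=P(1)$ is the free cocompletion of the terminal double category.
2. Restriction $\mathrm{Mod}(T')\to\mathrm{Mod}(T)$ along a product-preserving lax functor $K:T\to T'$ has a colax left adjoint.
3. If $\mathrm{Mod}(T)\simeq\mathrm{Mod}(T')$, then $T$ and $T'$ have equivalent categories of models in every double category $B$ with $B^{op}$ cocomplete.

*Proof.* Part 1 is Theorem A(1). In part 2, restriction is the nerve of $yK^{op}$, so Theorem 4.2 applies. For part 3, take $E=B^{op}$ in Theorem A(2). ∎

## 5. Duality

**Definition 5.1.** A cocomplete oplax double category $A$ is **locally $\lambda$-presentable** if:

- $A_0$ and $A_1$ are locally $\lambda$-presentable;
- every $\otimes_n$, $n\ge0$, preserves $\lambda$-filtered colimits; and
- the $\lambda$-presentable objects and loose arrows are closed under $s$, $t$ and every $\otimes_n$.

We say *almost* locally $\lambda$-presentable when (C3) is omitted.

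The $\lambda$-presentable objects and loose arrows form a full sub-VDC $A_\lambda$. We make it small by choosing representatives of its objects up to isomorphism, and of the loose arrows between them up to globular isomorphism. It satisfies (C1) for $\lambda$. It also inherits (C2) and (C3) from $A$, because the right adjoints $\partial$ and $\mathrm{id}$ of $\bot$ and $\Gamma$ preserve $\lambda$-filtered colimits.

In the biequivalence of Theorem B, the morphisms on the small side are the $\lambda$-cocontinuous colax functors. On the large side they are the normal lax functors that have a left adjoint and preserve $\lambda$-filtered colimits at both levels. The 2-cells are transformations. The duality sends $F$ to $F^*$ and reverses both 1-cells and 2-cells.

We use the classical duality in the following form [GU; AR, Ch. 1]. If $C$ is a small $\lambda$-cocomplete category, the presheaves sending $\lambda$-small colimits to limits form a locally $\lambda$-presentable category $\mathrm{Ind}_\lambda C$. Its $\lambda$-presentable objects are the representables. Every locally $\lambda$-presentable category arises in this way from its $\lambda$-presentable objects.

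Let $D$ be small and satisfy (C1) and (C2) for $\lambda$. Let $S_\lambda(D)\subseteq S(D)$ be the full sub-VDC respecting these two kinds of colimit. The key point is that a whole path in $S_\lambda(D)$ can be approximated by representable paths.

**Lemma 5.2.** Let $\vec M$ be a path in $S_\lambda(D)$ with vertices $X_0,\dots,X_n$. Let $\mathcal I$ be the category of elements of the presheaf $W=M_1\times_{X_1}\cdots\times_{X_{n-1}}M_n$ on $D_n$, where $W=X_0$ if $n=0$. Then $\mathcal I$ is $\lambda$-filtered, and its projections to the categories of elements $\mathrm{el}\,M_i$ and $\mathrm{el}\,X_i$ are final.

Consequently $\vec M=\mathrm{colim}_{\mathcal I}\,y\vec a$, and cells $\vec M\to K$ correspond to cocones $(y(\otimes\vec a)\to K)_{\mathcal I}$.

*Proof.* By (C1), $D_n$ has $\lambda$-small colimits, computed componentwise. The presheaf $W$ sends them to limits, since it is a finite limit of presheaves that do. So $\mathcal I$ has $\lambda$-small colimits and is $\lambda$-filtered.

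The projection $D_n\to D_1$ to the $i$th component has the left adjoint
$$a\longmapsto(\bot_{0,0},\dots,\bot_{0,sa},\ a,\ \bot_{ta,0},\dots,\bot_{0,0}).$$
Each $X_j(0)$ is a singleton and each $M_j$ respects $\bot$. So the value of $W$ at this path is $M_i(a)$. The adjunction therefore lifts to categories of elements. Thus $\mathcal I\to\mathrm{el}\,M_i$ is a right adjoint, and hence final. The projections from $\mathrm{el}\,M_i$ to $\mathrm{el}\,X_{i-1}$ and $\mathrm{el}\,X_i$ are right adjoints in the same way, using $\bot_{x,0}$ and $\bot_{0,x}$.

A cocone as in the statement is a natural family of functions $W(\vec a)\to K(\otimes\vec a)$. By finality, its ends come from unique maps $X_0\to sK$ and $X_n\to tK$. So it is exactly a cell. ∎

**Proposition 5.3.** $S_\lambda(D)$ is almost locally $\lambda$-presentable, with $\lambda$-presentable part $D$. It is a double category if and only if $D$ is. If $D$ also satisfies (C3), then so does $S_\lambda(D)$, and $S_\lambda(D)\simeq\mathrm{Cts}_\lambda(D)$.

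*Proof.* By definition $S_\lambda(D)_0=\mathrm{Ind}_\lambda D_0$. For a loose arrow $M:X\nrightarrow Y$ we have $X(x)\cong M(\bot_{x,0})$, and the map $M(m)\to X(sm)$ is restriction along $\bot_{sm,0}\to m$. The same holds for $Y$. So forgetting the ends is a fully faithful functor $S_\lambda(D)_1\to\mathrm{Ind}_\lambda D_1$. Its essential image contains the representables and is closed under $\lambda$-filtered colimits, so it is an equivalence. Conditions (C1) and (C2) now follow from the right adjoint $\top$, as in Lemma 3.3.

By Lemma 5.2, the $\lambda$-filtered colimit $\mathrm{colim}_{\mathcal I}\,y(\otimes\vec a)$ has ends $X_0,X_n$ and is a weak composite of $\vec M$. Its underlying presheaf is the left Kan extension of $W$ along $\otimes_n$. Hence it preserves $\lambda$-filtered colimits in $\vec M$.

Every path is a $\lambda$-filtered colimit of representable paths. So each comparison $c$ in $S_\lambda(D)$ is a colimit of comparisons of the same shape in $D$. Therefore $S_\lambda(D)$ has units, and it is a double category exactly when $D$ is. The remaining condition of Definition 5.1 holds because $y$ preserves $s$, $t$ and weak composites.

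Now suppose $D$ has cotabulators. The adjunction $\Gamma\dashv\mathrm{id}$ extends to $\mathrm{Ind}_\lambda$, which gives (C3) and $\mathrm{id}_X(m)\cong X(\Gamma m)$. For a monad in $S_\lambda(D)$, the unit evaluated at $m$ is then the map $u\mapsto1_u\cdot\kappa$. So $\mathrm{Cts}_\lambda(D)$ is the full sub-VDC of $\mathrm{Bim}(S_\lambda(D))$ on the monads with invertible unit. This is equivalent to $S_\lambda(D)$. ∎

**Proposition 5.4.** If $A$ is almost locally $\lambda$-presentable, then the nerve $N:A\to S_\lambda(A_\lambda)$ of the inclusion is an equivalence.

*Proof.* By the classical duality and the first paragraph of the previous proof, $N_0$ and $N_1$ are equivalences.

Let $\vec p$ be a path in $A$, possibly empty, and apply Lemma 5.2 to $N\vec p$. Finality shows that $\vec p=\mathrm{colim}_{\mathcal I}\,\vec a$ in $A_n$. Since $\mathcal I$ is $\lambda$-filtered, $\otimes\vec p=\mathrm{colim}_{\mathcal I}\otimes\vec a$. Cells $N\vec p\to Nq$ are cocones $(\otimes\vec a\to q)_{\mathcal I}$. These are morphisms $\otimes\vec p\to q$, that is, cells $\vec p\to q$.

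So $N$ is fully faithful on cells of all arities. Since $\partial$ is an isofibration, a quasi-inverse can be chosen compatibly with $\partial$. ∎

### Proof of Theorem B

**The biequivalence.** Propositions 5.3 and 5.4 show that $D\mapsto\mathrm{Cts}_\lambda(D)$ and $A\mapsto A_\lambda$ are inverse up to equivalence. They also show that double categories correspond to double categories.

Let $F:D\to D'$ be $\lambda$-cocontinuous. Then $F^*\cong N_{yF}$ maps $\mathrm{Cts}_\lambda(D')$ into $\mathrm{Cts}_\lambda(D)$ and preserves $\lambda$-filtered colimits. It has a left adjoint by Theorem 4.2.

Conversely, let $G:\mathrm{Cts}_\lambda(D')\to\mathrm{Cts}_\lambda(D)$ be a morphism, with left adjoint $L$. By (2) and (4), $G\cong N_{Ly}$. By (3), $Ly$ is $\lambda$-cocontinuous. The functor $G$ preserves $\lambda$-filtered colimits, and these are computed pointwise. So $Ly$ takes $\lambda$-presentable values, and it factors through $D'$ up to isomorphism. Lemma 3.1 gives the bijection on 2-cells.

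**(a) ⇒ (b).** Each $A_n$ is accessible, being an iterated pullback of accessible isofibrations [MP, 5.1.6]. The uniformization theorem [MP, 2.4.9; AR, 2.19] gives a $\lambda$ for which the countably many functors $s,t,\otimes_n$ are all $\lambda$-accessible and preserve $\lambda$-presentable objects.

A path of $\lambda$-presentable loose arrows is $\lambda$-presentable in $A_n$, since its hom-functor is a finite limit of those of its components and vertices. So $A$ is locally $\lambda$-presentable, and the biequivalence applies. This choice of $\lambda$ does not use (C3).

**(b) ⇒ (c).** Let $D'$ be the free strict double category on the VDC $D$ [DPP]. Its loose arrows are paths, and its cells are horizontal strings of cells of $D$. The paths of length one form a reflective subcategory $D_1\subseteq D'_1$, with globular reflections $\iota:\vec a\to(\otimes\vec a)$. The reflector defines a colax functor $F:D'\to D$ which is the identity on objects and has $h=c$.

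The functor $F^*:S(D)\to S(D')$ identifies the loose arrows of $S(D)$ with those that invert the cells $\iota$. It is also fully faithful on $n$-ary cells. Indeed, $F_n:D'_n\to D_n$ is again a reflector. So a natural transformation out of $F_n^*W$ is the same as its restriction to $D_n$, and on $D_n$ the target of a cell into $F^*K$ is $\vec a\mapsto K(\otimes\vec a)$.

Hence $F^*$ identifies $P(D)$ with the full sub-VDC of $P(D')$ that inverts the cells $\iota$. This sub-VDC is closed. Since $F^*$ preserves limits, filtered colimits, units and terminal modules, the essential image of $\mathrm{Cts}_\lambda(D)$ is closed too. Take $T=D'^{op}$.

**(c) ⇒ (a)** is Lemma 3.3. ∎

For example, rings and bimodules form a locally presentable double category, as do spans in any locally presentable category. Each is therefore the double category of span-valued models of a limit double theory.

## 6. Composition of modules

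Let $D$ be a small double category. We may assume it is strict [GP, §7.5]. We write loose composition as $\odot$, and module actions by juxtaposition.

Let $M:X\nrightarrow Y$ and $N:Y\nrightarrow Z$ be modules. A *triple at $r$* consists of a cell $\gamma:r\to a\odot b$ and elements $\mu\in M(a)$, $\nu\in N(b)$ whose middle ends agree. It is *globular* if $\gamma$ is. Consider the moves

- **(R1)** $((\delta\odot\delta')\gamma,\ \mu,\ \nu)\sim(\gamma,\ \mu\cdot\delta,\ \nu\cdot\delta')$;
- **(R2)** $(\gamma,\ \mu\xi,\ \nu)\sim(\gamma,\ \mu,\ \xi\nu)$, for $\gamma:r\to a\odot e\odot b$ and $\xi\in Y(e)$.

Let $(M*N)(r)$ be the set of globular triples modulo the moves between globular triples. Modules **compose pointwise** if the map
$$(M*N)(r)\to\otimes(M,N)(r),\qquad[\theta,\mu,\nu]\mapsto\iota(\mu,\nu)\cdot\theta,$$
is always bijective.

A *splitting* of $\gamma:r\to a\odot b$ is a factorization $\gamma=(\alpha\odot\beta)\theta$ with $\theta$ globular. It is a globular triple $(\theta,\alpha,\beta)$ for the modules $ya$ and $yb$. For such triples, (R2) slides a cell $e\to\mathrm{id}$ from one factor to the other. We say that $D$ **splits** if every such $\gamma$ has exactly one equivalence class of splittings. The idea of composing modules by factoring cells is Paré's [P2].

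### Proof of Theorem C(1)

Suppose modules compose pointwise. Taking $M=ya$ and $N=yb$, Lemma 3.2 shows that $D$ splits.

Conversely, suppose $D$ splits. For an arbitrary triple put
$$[\gamma,\mu,\nu]=[\theta,\mu\cdot\alpha,\nu\cdot\beta],$$
where $(\theta,\alpha,\beta)$ splits $\gamma$. This does not depend on the splitting, because $\hat\mu$ and $\hat\nu$ carry moves to moves.

The move (R1) then holds for all triples, since $(\theta,\delta\alpha,\delta'\beta)$ splits $(\delta\odot\delta')\gamma$. So does (R2): splitting twice gives $\gamma=(\alpha\odot\varepsilon\odot\beta)\theta$ with $\theta$ globular, which reduces it to the globular case. Thus $M*N$ is also the quotient of all triples by all moves. In particular it is a presheaf on $D_1$, with $[\gamma,\mu,\nu]\cdot\delta=[\gamma\delta,\mu,\nu]$.

Define the left action on globular triples by $\xi[\theta,\mu,\nu]=[1\odot\theta,\xi\mu,\nu]$, and the right action symmetrically. These respect both moves, and they are associative, unital and commuting.

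For naturality, let $\delta$ be a cell into $r$, and choose a splitting $\theta\delta=(\alpha\odot\beta)\theta'$. For cells $\varepsilon,\varepsilon'$ horizontally adjacent to $\delta$, interchange gives
$$(1\odot\theta\odot1)(\varepsilon\odot\delta\odot\varepsilon')=(\varepsilon\odot\alpha\odot\beta\odot\varepsilon')(1\odot\theta'\odot1).\tag{6}$$
Together with (R1), this shows that the actions are natural. So $M*N$ is a module, and $(\mu,\nu)\mapsto[1,\mu,\nu]$ is a cell $(M,N)\to M*N$.

Let $\Phi:(\vec U,M,N,\vec V)\to K$ be any cell. By naturality, a factorization through $(\vec U,M*N,\vec V)$ must be given by
$$\bar\Phi(\vec\pi,[\theta,\mu,\nu],\vec\rho)=\Phi(\vec\pi,\mu,\nu,\vec\rho)\cdot(1\odot\theta\odot1).$$
This formula respects (R1) by naturality of $\Phi$, and (R2) by equivariance of $\Phi$. It is equivariant because $\Phi$ is, and natural by (6). So $M*N$ is a composite.

A VDC with units and binary composites is a double category. By Lemma 3.3, $P(D)$ also has restrictions, so it is an equipment. ∎

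### Proof of Theorem C(2)

Let $D=T^{op}$, and let $M,N$ be modules in $\mathrm{Mod}(T)$. Let $r=\sum r_k$ be a finite coproduct indexed by $I\leftarrow K\to L$, with coprojections $j_k$. Fix ends $u,w$. We construct an inverse to
$$(M*N)(r)_{u,w}\longrightarrow\prod_k(M*N)(r_k)_{u_{i(k)},w_{l(k)}}.$$

*Gluing.* Take globular triples $(\theta_k:r_k\to a_k\odot b_k,\ \mu_k,\ \nu_k)$ with these ends. Form $a=\sum a_k$ over $I\leftarrow K=K$ and $b=\sum b_k$ over $K=K\to L$. Since $Y$, $M$ and $N$ respect coproducts, the given elements glue to $\mu\in M(a)$ and $\nu\in N(b)$, with outer ends $u,w$ and a common middle end. Let $\theta:r\to a\odot b$ be the globular cell with $\theta j_k=(j_k\odot j_k)\theta_k$. By (R1),
$$[\theta,\mu,\nu]\cdot j_k=[\theta_k,\mu_k,\nu_k].$$

*Gluing respects the moves.* A family of moves (R1), given by cells $\delta_k,\delta'_k$, glues to the move given by $\sum\delta_k$ and $\sum\delta'_k$.

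Now take a family of moves (R2), given by $\xi_k\in Y(e_k)$, using units in the unaffected coordinates. Glue the $\xi_k$ to $\xi\in Y(e)$, where $e=\sum e_k$ is the parallel coproduct. Glue the $\theta_k$ to $\theta:r\to a\odot e\odot b$. Applying (R1) to the comparison $\sum(a_k\odot e_k)\to a\odot e$ identifies the gluing of the triples $(\theta_k,\mu_k\xi_k,\nu_k)$ with $[\theta,\mu\xi,\nu]$. Symmetrically, the other gluing is $[\theta,\mu,\xi\nu]$. These are equal by (R2).

*Every element is the gluing of its restrictions.* Let $(\theta:r\to a'\odot b',\mu,\nu)$ be globular. Choose splittings $\theta j_k=(\alpha_k\odot\beta_k)\theta_k$. The outer sides of $\alpha_k$ and $\beta_k$ are coprojections. So these cells copair to $\alpha:\sum a_k\to a'$ and $\beta:\sum b_k\to b'$, with identity outer sides and a common middle side. The gluing of the restrictions is $(\theta',\mu\cdot\alpha,\nu\cdot\beta)$, where $(\alpha\odot\beta)\theta'=\theta$. By (R1) it equals $[\theta,\mu,\nu]$.

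Hence $M*N$ lies in $\mathrm{Mod}(T)$. If the indexing span is an identity, every coproduct used above is parallel. This proves the cartesian case. ∎

### Proof of Theorem C(3)

In an equipment, let $\gamma:r\to a\odot b$ have sides $f,g$. The composite of restrictions $a(f,1)\odot b(1,g)$ is the restriction $(a\odot b)(f,g)$ [Sh, §4]. So $\gamma$ has a unique splitting whose two factors are these restriction cells. The factors of any other splitting factor through the restriction cells, and this gives a move (R1) between the two.

In a 2-category, let $(\theta,\alpha,\beta)$ split a 2-cell $\gamma$ with right side $g$. By (R2) and then (R1),
$$(\theta,\alpha,\beta)\sim(\theta,\alpha\odot\beta,\mathrm{id}_g)\sim(1,\gamma,\mathrm{id}_g).$$
The last triple is always a splitting. ∎

A finite-product double theory whose tight arrows are all structure arrows between products is an equipment [Pat, §8]. Its models therefore form an equipment, and not merely a VDC.

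Theorem C characterizes *pointwise* composition. We do not claim that splitting is necessary for $P(D)$ to be a double category.

## 7. Multicategories

Let $\mathsf S$ be an accessible cartesian monad on a locally presentable category $\mathcal E$. The spans $\mathsf SI\leftarrow M\to J$ form a double category $A$. The objects of $\mathrm{Bim}(A)$ are the $\mathsf S$-multicategories of Burroni and Leinster [CS].

**Corollary 7.1.** There are $\lambda$ and a small double category $D$ such that $\mathrm{Bim}(A)$ is equivalent to the VDC of lax functors $D^{op}\to\mathrm{Span}$ and modules that respect the colimits (C1) and (C2).

*Proof.* The category $A_1$ is the comma category of $1_{\mathcal E}$ over $(I,J)\mapsto\mathsf SI\times J$. It is accessible and has componentwise colimits. Spans with initial apex give (C2). Composition is built from $\mathsf S$ and pullbacks, so it is accessible.

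As in the proof of (a) ⇒ (b), $A$ is almost locally $\lambda$-presentable for some $\lambda$. Apply $\mathrm{Bim}$ to Proposition 5.4. ∎

The theories in [Pat, §10] are required to have *strong* finite products, meaning products that commute with loose composition and units. This is a severe restriction.

**Proposition 7.2.** In a double category with strong finite products, every loose arrow $p:\prod_{i\in I}x_i\nrightarrow z$ is the product of a family $p_i:x_i\nrightarrow z$ indexed by $I=I\to1$.

*Proof.* Put $x=\prod x_i$. Let $q_i:x_i\nrightarrow x$ be the product of the one-element family $\mathrm{id}_{x_i}$ indexed by $1\leftarrow1\xrightarrow{i}I$. Cells into $q_i$ with sides $(f,g)$ are cells into $\mathrm{id}_{x_i}$ with sides $(f,\pi_ig)$.

So the product of the $q_i$ over $I=I\to1$ has the universal property of the parallel product of the $\mathrm{id}_{x_i}$, which is $\mathrm{id}_x$. Since products are strong, $p\cong(\prod q_i)\odot p\cong\prod(q_i\odot p)$. ∎

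Taking $I=\emptyset$, every model of the theories of promonoids in [Pat, §10] has exactly one nullary operation of each sort. Contrary to what is stated there, these models are not arbitrary multicategories. The cartesian theory of [LP] is unaffected. Lax products remove the obstruction.

**Proposition 7.3.** Let $D$ be the double category of finite multigraphs $I^*\leftarrow K\to J$, where $I^*$ is the free monoid on $I$. Then $\mathrm{Mod}(D^{op})$ is equivalent to the double category of multicategories and their bimodules.

*Proof.* Take $\mathsf S=(-)^*$ on $\mathrm{Set}$. Composition in $A$ is finitary and preserves finite multigraphs, which are the finitely presentable ones. So $D=A_\omega$, and $\mathrm{Bim}(A)\simeq\mathrm{Bim}(S_\omega(D))$ by Proposition 5.4. By §2, $\mathrm{Bim}(S_\omega(D))\subseteq\mathrm{Mod}(D^{op})$.

Conversely, let $M:X\nrightarrow Y$ be a module in $\mathrm{Mod}(D^{op})$, possibly a unit. Then $X(I)\cong X(1)^I$, and likewise for $Y$.

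The module $M$ is a lax functor on the product of $D^{op}$ with the walking loose arrow. This product is an equipment, and lax functors between equipments preserve restrictions [Sh, 6.4]. So $M$ sends extension cells of $D$ to restrictions of spans.

Every finite multigraph $m$ is an extension of a finite parallel coproduct of corollas $c_n:n\nrightarrow1$. Hence $M(m)\cong A_1(m,\tilde M)$ naturally, where $\tilde M$ is the multigraph whose set of $n$-ary operations is $M(c_n)$. So $M$ lies in $S_\omega(D)$. ∎

## References

- [AR] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge, 1994.
- [Ar] N. Arkor, *Exponentiable virtual double categories and presheaves for double categories*, arXiv:2508.11611.
- [AV] V. Aravantinos-Sotiropoulos, C. Vasilakopoulou, *Sweedler theory for double categories*, 2024.
- [CP] K. Carlson, E. Patterson, *Presheaves on lax double functors; or, instances of models of double theories*, arXiv:2510.08861.
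- [CS] G. Cruttwell, M. Shulman, *A unified framework for generalized multicategories*, Theory Appl. Categ. 24 (2010).
- [DPP] R. Dawson, R. Paré, D. Pronk, *Paths in double categories*, Theory Appl. Categ. 16 (2006).
- [GP] M. Grandis, R. Paré, *Limits in double categories*, Cah. Topol. Géom. Différ. Catég. 40 (1999).
- [GS] R. Garner, M. Shulman, *Enriched categories as a free cocompletion*, Adv. Math. 289 (2016).
- [GU] P. Gabriel, F. Ulmer, *Lokal präsentierbare Kategorien*, Lecture Notes in Math. 221, 1971.
- [LP] M. Lambert, E. Patterson, *Cartesian double theories*, arXiv:2310.05384.
- [MP] M. Makkai, R. Paré, *Accessible Categories*, Contemp. Math. 104, 1989.
- [P1] R. Paré, *Yoneda theory for double categories*, Theory Appl. Categ. 25 (2011).
- [P2] R. Paré, *Composition of modules for lax functors*, Theory Appl. Categ. 27 (2013).
- [Pat] E. Patterson, *Products in double categories, revisited*, arXiv:2401.08990.
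- [Sh] M. Shulman, *Framed bicategories and monoidal fibrations*, Theory Appl. Categ. 20 (2008).
- [TC] E. Thompson, K. Carlson, *Exponentiable virtual double categories and representability of exponentials*, arXiv:2605.20586.
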